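\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathfrak{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\bF}{\overline{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{\bfseries Moderate deviations on Wiener chaos: the exact range and the optimal relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}
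\maketitle

\begin{abstract}
A critical scale $R$, defined by the partition norms of the kernel, is attached to each normalized element $F$ of a fixed Wiener chaos. It is shown that a sequence $(F_n/a_n)$ satisfies the Gaussian moderate deviation principle if and only if $a_n/R_n\to0$. Up to a small multiple of $R$, the logarithmic relative error of the normal approximation of the tails at a large level $x$ has the exact order $|\kappa_3|x^3+\kappa_4x^4$, where $\kappa_3$ and $\kappa_4$ are cumulants of $F$. Cram\'er's theorem holds in the same range, and the normal approximation breaks down at a large multiple of $R$. The results are applied to a Brownian sheet, to Hermite variations of a fractional Brownian motion and to spherical Gaussian random fields.
\end{abstract}

\section{Introduction}

Fix $q\geq2$ and let $F_n=I_q(h_n)/\sqrt{q!}$, $\|h_n\|=1$, be multiple Wiener--It\^o integrals of unit variance. By the fourth moment theorem of Nualart and Peccati \cite{NuP}, $F_n$ is asymptotically Gaussian exactly when its fourth cumulant $\kappa_4(F_n)$ tends to zero. An equivalent condition is that
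$$K_n:=\max_{1\leq r\leq q-1}\|h_n\otimes_rh_n\|\longrightarrow0\,.$$
The absolute error in this limit theorem is well understood. In total variation it has the exact order $|\kappa_3(F_n)|+\kappa_4(F_n)$, see \cite{BBNP,NPopt}. Local limit theorems and Edgeworth expansions can be found in \cite{ENP,MPS}.

Less is known about relative errors in the tails. Write $\bPhi$ for the standard Gaussian tail function. Using cumulant bounds, Schulte and Th\"ale \cite{ST} proved that $(F_n/a_n)$ satisfies a moderate deviation principle whenever
\begin{equation}\label{eq:ST}
a_n\to\infty\qquad\text{and}\qquad a_nK_n^{\alpha(q)/(q-1)}\to0\,.
\end{equation}
Here $\alpha(q)=\frac{q+2}{3q+2}$ for even $q$ and $\alpha(q)=\frac{q^2-q-1}{q(3q-5)}$ for odd $q$, so that $\alpha(q)<1/2$ for $q\geq3$. They also bounded $|\log(\PP(F_n>x)/\bPhi(x))|$ by a multiple of $(1+x^3)K_n^{\alpha(q)/(q-1)}$ in the corresponding range. For sums of Hermite polynomials they found scales on which the principle fails, and they left the scales in between open. Later, Fang and Koike \cite[Section 3.2]{FK} used $p$-Wasserstein distances to show that
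\begin{equation}\label{eq:FK}
\Big|\frac{\PP(F_n>x)}{\bPhi(x)}-1\Big|\leq C(1+x)\big(1+|\log\kappa_4|+x^2\big)^{q-1/2}\sqrt{\kappa_4}\,,\qquad0\leq x\leq\kappa_4^{-1/(4q)}\,,
\end{equation}
where $\kappa_4=\kappa_4(F_n)$. They derive this from a finer bound involving partition norms of the contractions of $h_n$. Its range is sharp for $q=2$, and they leave its sharpness for $q\geq3$ undecided. To our knowledge these are the strongest general results so far. The two-sided tail estimates of Lata{\l}a \cite{La} hold at all levels, but contain unspecified constants in the exponent.

In this paper we determine both the range and the error, for every $q$ and every kernel. A useful comparison is a standardized sum $S_n$ of $n$ independent copies of a non-Gaussian random variable with exponential moments. The Gaussian moderate deviation principle for $(S_n/a_n)$ holds for $a_n=o(\sqrt n)$. Moreover, Cram\'er's theorem gives $\PP(S_n>x)$ for $1\leq x\leq c\sqrt n$ up to a factor $1+O(x/\sqrt n)$, see \cite[Chapter VIII]{Pe}. We show that on Wiener chaos the role of $\sqrt n$ is played by an explicit quantity $R_n$, which lies between $K_n^{-1/(2q-2)}$ and $K_n^{-1}$. The main step is to prove that random contractions of the Malliavin derivatives of $F_n$ keep their size when $F_n$ is conditioned on a value as large as $cR_n$.

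Section \ref{sec:prelim} collects notation and known facts, and Section \ref{sec:results} contains the main results. In Sections \ref{sec:sheet}, \ref{sec:fbm} and \ref{sec:sphere} we return to the three models treated in \cite{ST}. The main results are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $q$ and, where it occurs, on the order $m$ of an expansion. In the applications they may also depend on the fixed parameters of the model. The same convention applies to $O(\cdot)$ and $\asymp$.

\paragraph{Moderate deviation principles.}
Let $a_n\to\infty$. We say that $(F_n/a_n)$ satisfies the MDP if, for every Borel set $B\subset\RR$ with interior $B^\circ$ and closure $\overline B$,
$$-\inf_{z\in B^\circ}\frac{z^2}2\leq\liminf_{n\to\infty}\frac{\log\PP(F_n/a_n\in B)}{a_n^2}\leq\limsup_{n\to\infty}\frac{\log\PP(F_n/a_n\in B)}{a_n^2}\leq-\inf_{z\in\overline B}\frac{z^2}2\,.$$

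\paragraph{Wiener chaos, contractions and cumulants.}
We follow the notation of \cite{NPbook}. Let $\cH$ be a real separable Hilbert space carrying an isonormal Gaussian process, and let $I_q$ be the associated multiple integral. Throughout,
$$F=I_q(h)/\sqrt{q!}\,,\qquad h\in\cH^{\odot q}\,,\qquad\|h\|=1\,,$$
where $\|\cdot\|$ is the Hilbert tensor norm. Thus $\EE[F]=0$ and $\EE[F^2]=1$. The law of $F$ is absolutely continuous \cite[Theorem 2.10.1]{NPbook}. We write $\kappa_j$ for the $j$th cumulant of $F$, and $h\otimes_rh$ for the contraction of two copies of $h$ along $r$ indices. With $K:=\max_{1\leq r\leq q-1}\|h\otimes_rh\|$, one has $\kappa_4\asymp K^2$ by \cite[Lemma 5.2.4]{NPbook}. For a sequence of kernels $h_n$, all these quantities carry the index $n$.

The Cram\'er coefficients $\lambda_j$ are defined by the identity of formal power series
$$\sum_{j\geq3}\lambda_jx^j=\int_0^x(s-t(s))\,\dint s\,,\qquad\text{where }t(s)\text{ solves }s=\sum_{i\geq1}\frac{\kappa_{i+1}}{i!}\,t^i\,.$$
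Each $\lambda_j$ is a polynomial in $\kappa_3,\ldots,\kappa_j$. In particular $\lambda_3=\kappa_3/6$ and $\lambda_4=(\kappa_4-3\kappa_3^2)/24$.

\paragraph{Partition norms.}
For $T\in\cH^{\otimes k}$ and a partition $\pi$ of $\{1,\ldots,k\}$ into $|\pi|$ blocks, put
$$\|T\|_\pi:=\sup\Big\{\Big\langle T,\bigotimes_{B\in\pi}u_B\Big\rangle:u_B\in\cH^{\otimes B},\ \|u_B\|\leq1\Big\}\,.$$
Merging blocks can only increase this norm. The following theorem is due to Lata{\l}a \cite{La} for tetrahedral homogeneous polynomials and to Adamczak and Wolff \cite[Theorem 1.3]{AW} in general. If $X$ is a standard Gaussian vector in $\RR^N$ and $f$ is a polynomial of degree at most $d$, then for $p\geq2$ and $x>0$,
\begin{gather}
\|f(X)-\EE f(X)\|_{L^p}\asymp\sum_{k=1}^d\sum_\pi p^{|\pi|/2}\|\EE D^kf(X)\|_\pi\,,\label{eq:AW}\\
C^{-1}e^{-C\eta(x)}\leq\PP(|f(X)-\EE f(X)|\geq x)\leq Ce^{-\eta(x)/C}\,.\label{eq:AWtail}
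\end{gather}
Here $\eta(x)=\min_{k,\pi}(x/\|\EE D^kf(X)\|_\pi)^{2/|\pi|}$, and the constants depend only on $d$.

\paragraph{The critical scale.}
We define
\begin{equation}\label{eq:R}
R:=\min_{|\pi|\geq2}\|h\|_\pi^{-1/(|\pi|-1)}\,.
\end{equation}
Then $R\geq1$ and $\|h\|_\pi\leq R^{1-|\pi|}$ for all $\pi$. For $q=2$, $R$ is the reciprocal of the operator norm of $h$.

If $h$ is regarded as an operator $A_r:\cH^{\otimes r}\to\cH^{\otimes(q-r)}$, then $h\otimes_rh=A_rA_r^*$. Hence $\|A_r\|_\op^2\leq\|h\otimes_rh\|\leq\|A_r\|_\op$. Since $\max_r\|A_r\|_\op=\max_{|\pi|\geq2}\|h\|_\pi$, it follows that
\begin{equation}\label{eq:RK}
K^{-1/(2q-2)}\leq R\leq K^{-1}\,.
\end{equation}

\section{Main results}\label{sec:results}

Our first theorem identifies all scales on which the MDP holds. No assumption on the kernels is needed.

\begin{theorem}\label{thm:MDP}
Let $a_n\to\infty$. Then $(F_n/a_n)$ satisfies the MDP if and only if $a_n/R_n\to0$.
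\end{theorem}

Together with \eqref{eq:RK}, this replaces $\alpha(q)$ in \eqref{eq:ST} by $1/2$.

\begin{corollary}\label{cor:K}
The MDP holds if $a_n\to\infty$ and $a_nK_n^{1/(2q-2)}\to0$, or equivalently $a_n\kappa_4(F_n)^{1/(4q-4)}\to0$. For every $q\geq2$ there are kernels with $K_n\to0$ for which this condition is also necessary.
\end{corollary}

To see the last claim, let $h=\sum_k\mu_ke_k^{\otimes q}$ with orthonormal vectors $e_k$. Then $K^2=\sum_k\mu_k^4$, and $\|h\|_\pi=\max_k|\mu_k|$ whenever $|\pi|\geq2$. If one coefficient equals $n^{-1/2}$ and $n(n-1)$ further coefficients equal $1/n$, then $K_n\asymp1/n$ and $R_n=n^{1/(2q-2)}$, as required.

If instead $n$ coefficients equal $n^{-1/2}$, we obtain the Hermite sums of \cite{ST}, and again $R_n=n^{1/(2q-2)}$. So the MDP holds in the whole gap left open there. This particular example is a sum of independent variables and can also be treated by \cite{EL}.

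Theorem \ref{thm:MDP} will be deduced from the following expansion.

\begin{theorem}\label{thm:exp}
Let $m\geq3$. For all $x\geq0$ with $1+x\leq cR$,
$$\bigg|\log\frac{\PP(F>x)}{\bPhi(x)}-\sum_{j=3}^m\lambda_jx^j\bigg|\leq C\bigg(|\kappa_3|(1+x)+\kappa_4(1+x)^2+\kappa_4\frac{(1+x)^{m+1}}{R^{m-3}}\bigg)\,.$$
\end{theorem}

The theorem applies to $-F$ as well. To treat both tails at once, put
$$\cD(x):=\max_\pm\bigg|\log\frac{\PP(\pm F>x)}{\bPhi(x)}\bigg|\,.$$
The next statement is a tail version of the optimal fourth moment theorem of \cite{NPopt}.

\begin{corollary}\label{cor:opt}
\begin{itemize}
\item[(i)] For $x\geq0$ with $1+x\leq cR$,
$$\cD(x)\leq C\big(|\kappa_3|(1+x)^3+\kappa_4(1+x)^4\big)\leq C\sqrt{\kappa_4}\,(1+x)^3\leq C(1+x)^3/R\,.$$
\item[(ii)] For $C\leq x\leq cR$, one has $\cD(x)\asymp|\kappa_3|x^3+\kappa_4x^4$.
\item[(iii)] For $x\geq CR$, one has $\cD(x)\geq x^2/4$.
\end{itemize}
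\end{corollary}

This describes the zone of normal convergence up to a constant factor. Let $x_n\to\infty$. If
$$x_n\leq cR_n\qquad\text{and}\qquad|\kappa_3(F_n)|x_n^3+\kappa_4(F_n)x_n^4\to0\,,$$
then both tail ratios tend to $1$ uniformly on $[0,x_n]$. Conversely, such convergence forces $x_n\leq CR_n$ for large $n$ by (iii). It then forces the cumulant condition by (ii), applied at $\min(x_n,cR_n)$.

In particular, for $q\geq3$ the ratios tend to $1$ on all of $0\leq x\leq c\kappa_4^{-1/(4q-4)}$ as $\kappa_4\to0$. The first example above shows that this exponent is optimal. Thus both the range and the error in \eqref{eq:FK} are improved.

Theorem \ref{thm:exp} gives $\PP(F>x)$ up to a factor $1+o(1)$ for $x\leq R^{1-\epsilon}$, if $m$ is large enough in terms of $\epsilon$. Our last result reaches every $x=o(R)$. Since $F$ need not have exponential moments, we truncate it at the critical scale and put
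$$\bF:=\max(-R,\min(F,R))\,,\qquad\Psi(t):=\log\EE\big[e^{t\bF}\big]\,,\qquad\Psi^*(x):=\sup_{t\geq0}\,(tx-\Psi(t))\,.$$

\begin{theorem}\label{thm:cramer}
For $1\leq x\leq cR$,
$$\PP(F>x)=\bPhi(x)\exp\Big(\frac{x^2}2-\Psi^*(x)\Big)\Big(1+O\Big(\frac xR\Big)\Big)\,.$$
\end{theorem}

\begin{remark}
(i) The norms in \eqref{eq:R} are those of \cite{La}. The necessity in Theorem \ref{thm:MDP} and Corollary \ref{cor:opt} (iii) are short consequences of \eqref{eq:AWtail}. The sufficiency alone could also be obtained in the manner of \cite{FK}, by inserting \eqref{eq:Gamma} below into the Wasserstein bound of \cite{LNP}. The finer statements require the conditional estimates of Section \ref{sec:proofs}.

(ii) We do not optimize the constants, and we give no sharp asymptotics beyond $cR$.
\end{remark}

\section{Application to Brownian sheet}\label{sec:sheet}

Let $W$ be a Brownian sheet on $[0,1]^d$. For $n\geq2$, let $F_n$ be the standardization of
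$$\int_{[1/n,1]^d}\frac{W(t_1,\ldots,t_d)^2}{t_1^2\cdots t_d^2}\,\dint t\,.$$
In \cite{ST} the MDP is obtained for $a_n=o((\log n)^{d/4})$.

\begin{theorem}
One has $R_n\asymp(\log n)^{d/2}$. Hence, for $a_n\to\infty$, the MDP holds if and only if $a_n=o((\log n)^{d/2})$. Moreover, $\cD_n(x)\asymp x^3(\log n)^{-d/2}$ for $C\leq x\leq c(\log n)^{d/2}$.
\end{theorem}

\begin{proof}
Here $q=2$, and $h_n$ is proportional to the $d$-fold tensor power of the operator $k_n$ on $L^2[0,1]$ with kernel $\max(s,t,1/n)^{-1}-1$, see \cite{NuP,ST}. Its quadratic form is $f\mapsto\int_{1/n}^1t^{-2}(\int_0^tf)^2\,\dint t$. The choice $f=1$ and Hardy's inequality give $1/2\leq\|k_n\|_\op\leq4$. Direct integration gives $\tr k_n=\log n$ and $\tr k_n^2=2\log n-2+2/n$. This yields the order of $R_n$.

Since $k_n$ is positive, $(\tr k_n^2)^2/\tr k_n\leq\tr k_n^3\leq4\tr k_n^2$. Therefore $\kappa_3=2\sqrt2\,\tr h_n^3\asymp1/R_n$, while $\kappa_4\leq C/R_n^2$. It remains to apply Theorem \ref{thm:MDP} and Corollary \ref{cor:opt}.
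\end{proof}

\section{Application to fractional Brownian motion}\label{sec:fbm}

Let $B^H$ be a fractional Brownian motion with Hurst index $H$, and let $H_q$ be the $q$th Hermite polynomial. Let $F_n$ be the standardization of $\sum_{j=1}^nH_q(B_j^H-B_{j-1}^H)$. It is asymptotically Gaussian exactly for $H\leq1-1/(2q)$, see \cite[Chapter 7]{NPbook}.

\begin{theorem}
For every $q\geq2$,
$$R_n\asymp\begin{cases}n^{1/(2q-2)}&:0<H\leq1-1/q\\ n^{(2q(1-H)-1)/(2q-2)}&:1-1/q<H<1-1/(2q)\\(\log n)^{1/(2q-2)}&:H=1-1/(2q)\,.\end{cases}$$
For $a_n\to\infty$, the MDP holds if and only if $a_n$ is of smaller order than the right-hand side.
\end{theorem}

For $q=2$ this enlarges the range in \cite{ST} when $H\leq5/8$, and shows that it is exact when $5/8<H\leq3/4$.

\begin{proof}
Write $h_n=s_n^{-1}\sum_{j=1}^nf_j^{\otimes q}$, where $\langle f_j,f_l\rangle=r(j-l)$ is the covariance of the increments. It is classical that $s_n^2\asymp n$ for $H<1-1/(2q)$ and $s_n^2\asymp n\log n$ for $H=1-1/(2q)$.

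Let $\pi_0$ be the partition into singletons. Testing against $f_1^{\otimes q}$ gives $s_n\|h_n\|_{\pi_0}\geq1/2$, because either $r\geq0$ or $\sum_{j\geq1}|r(j)|\leq1/2$. For upper bounds, fix $\pi$ with $k\geq2$ blocks and unit tensors $u_B$. Put $g_B(j)=\langle f_j^{\otimes|B|},u_B\rangle$. We have to estimate $\sum_j\prod_B|g_B(j)|$.

If $H\leq1/2$, then $r$ is summable and $\|g_B\|_{\ell^2}\leq C$. Hence $s_n\|h_n\|_\pi\leq C$, which proves the claim in this case.

Let $H>1/2$ and $\nu=2-2H$, so that $r(j)\asymp(1+|j|)^{-\nu}$ and $q\nu\geq1$. The vector $u=n^{-H}\sum_jf_j$ has norm one, and $\langle f_j,u\rangle\geq cn^{-\nu/2}$. Thus
\begin{equation}\label{eq:fbmlow}
s_n\|h_n\|_{\pi_0}\geq c\max(1,n^{1-q\nu/2})\,.
\end{equation}
Suppose that $0<\gamma_B<1$ and $\gamma_B\leq|B|\nu$. By duality and the discrete Hardy--Littlewood--Sobolev inequality \cite[Theorem 381]{HLP}, $\|g_B\|_{\ell^{2/\gamma_B}}\leq C$. With $\sigma=\sum_B\gamma_B$, H\"older's inequality then yields
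\begin{equation}\label{eq:fbmup}
s_n\|h_n\|_\pi\leq C\max(1,n^{1-\sigma/2})\,.
\end{equation}
If $|B|\nu<1$ for all blocks, take $\gamma_B=|B|\nu$, so that $\sigma=q\nu$. This always applies when $q\nu=1$, and settles that case. Otherwise take $\gamma_B=1-(1-\nu)/(q-1)$ for one block with $|B|\nu\geq1$, and $\gamma_B=\nu$ for the others. Both choices satisfy $\sigma-1\geq(k-1)(q\nu-1)/(q-1)$. For $q\nu>1$, \eqref{eq:fbmlow} and \eqref{eq:fbmup} therefore give $R_n\asymp n^{\min(1,q\nu-1)/(2q-2)}$.
\end{proof}

\section{Application to spherical Gaussian random fields}\label{sec:sphere}

Let $T=\sum_\ell T_\ell$ be the harmonic decomposition of a centred isotropic Gaussian field on $\mathbb S^2$ with positive angular power spectrum. Let $n\leq u_n\leq v_n\leq2n$ be positive integers with even sum. The sample bispectrum is a non-zero multiple of $\int_{\mathbb S^2}T_nT_{u_n}T_{v_n}$ and belongs to the third chaos, see \cite[Chapter 9]{MP}. Let $F_n$ be its standardization. The range of the MDP in \cite{ST} is $a_n=o(n^{5/48})$.

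\begin{theorem}
The MDP holds if $a_n\to\infty$ and $a_n=o(n^{1/4})$. Moreover, $\cD_n(x)\leq C(1+x)^4/n$ for $x\geq0$ with $1+x\leq cn^{1/4}$.
\end{theorem}

\begin{proof}
Take for $\cH$ the sum of the spaces of real spherical harmonics whose degree belongs to $\{n,u_n,v_n\}$. The kernel $h_n$ is invariant under rotations. So $h_n\otimes_2h_n$ is a positive operator of trace one that commutes with them. Every non-zero invariant subspace of $\cH$ has dimension at least $2n+1$, whence $\|h_n\otimes_2h_n\|_\op\leq1/(2n+1)$. It follows that $\|h_n\|_\pi\leq(2n+1)^{-1/2}$ for $|\pi|\geq2$. Thus $R_n\geq n^{1/4}$ and $\kappa_4\leq C/n$. Since $\kappa_3=0$ on an odd chaos, Theorem \ref{thm:MDP} and Corollary \ref{cor:opt} (i) give the result.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It is enough to prove the non-asymptotic estimates for $\cH=\RR^N$, with constants independent of $N$. Indeed, $h$ is the limit of its normalized finite-dimensional projections. Along this approximation $R$, $K$ and the cumulants converge, and so do the tail probabilities, since $F$ has no atoms. Also $\Psi$ and $\Psi'$ converge locally uniformly, and the supremum defining $\Psi^*(x)$ will be seen to be attained in $[0,2x]$.

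From now on, $F$ is a polynomial on $\Omega=\RR^N$ with the standard Gaussian measure $\PP$. We write $D$ for the gradient, $L$ for the Ornstein--Uhlenbeck generator and $|\cdot|$ for the Euclidean norm of a tensor. Then $-LD^kF=(q-k)D^kF$ and $D^qF=\sqrt{q!}\,h$. We put
$$\Gamma:=|DF|^2/q\,,\qquad\partial A:=\langle DA,DF\rangle\,,$$
where $\partial$ acts componentwise on tensor-valued functions. Since $qF=-LF$, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\EE[g'(F)A\Gamma]=\EE\big[g(F)(FA-\partial A/q)\big]
\end{equation}
for bounded Lipschitz $g$ and smooth $A$ of polynomial growth together with its derivatives.

Applying \eqref{eq:AWtail} to $F$, we find
\begin{equation}\label{eq:tails}
\PP(|F|\geq x)\leq Ce^{-cx^2}\quad(0\leq x\leq R)\,,\qquad\PP(|F|\geq x)\geq e^{-CRx}\quad(x\geq R)\,.
\end{equation}
For the first bound, note that $x/\|h\|_\pi\geq x^{|\pi|}$ if $x\leq R$. For the second, a minimizer $\pi$ in \eqref{eq:R} satisfies $(x/\|h\|_\pi)^{2/|\pi|}=R^2(x/R)^{2/|\pi|}\leq Rx$.

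Theorems \ref{thm:exp} and \ref{thm:cramer} are void for $R<1/c$, so in proving them we assume that $R$ is large. A quantity is called \emph{negligible} if its modulus is at most $Ce^{-cR^2}$. By \eqref{eq:RK}, it is then $O(K^2R^{-M})$ for each fixed $M$.

\paragraph{A submultiplicative norm.}
For a tensor $T$ put
$$[T]:=\max_\pi R^{|\pi|-2}\|T\|_\pi\,,$$
with $[T]:=R^{-2}|T|$ for a scalar. This norm is invariant under permutations of the indices, and $[h]\leq1/R$.

\begin{lemma}\label{lem:alg}
Let $U$ arise by contracting $r\geq1$ indices of $S$ with $r$ indices of $T$. Then $[U]\leq[S][T]$. If some index of $T$ is not contracted, then also $|U|\leq|S|\,[T]$.
\end{lemma}

\begin{proof}
The second claim holds because $T$, as a map from its contracted to its free indices, has operator norm at most $[T]$.

For the first, fix a partition $\pi$ of the indices of $U$ and unit tensors $u_B$. Suppose that $a$ blocks contain only indices of $S$, that $b$ blocks contain only indices of $T$, and that $l$ blocks are mixed. For a mixed block, take a singular value decomposition $u_B=\sum_i\mu_{B,i}\,e_{B,i}\otimes f_{B,i}$ between its $S$-part and its $T$-part. For a multi-index $\mathbf i=(i_B)$ put $\mu_{\mathbf i}=\prod_B\mu_{B,i_B}$, so that $\sum_{\mathbf i}\mu_{\mathbf i}^2=1$.

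Let $S_{\mathbf i}$ be $S$ tested against its $a$ tensors $u_B$ and the $l$ tensors $e_{B,i_B}$. Let $T'$ be $T$ tested against its $b$ tensors $u_B$, and let $T_{\mathbf i}$ be $T'$ tested against the $f_{B,i_B}$. Counting the remaining indices as one further block, we get $|S_{\mathbf i}|\leq[S]R^{1-a-l}$ and $|T'|\leq[T]R^{1-b}$. Bessel's inequality gives $\sum_{\mathbf i}|T_{\mathbf i}|^2\leq|T'|^2$. Hence
$$\Big|\Big\langle U,\bigotimes_Bu_B\Big\rangle\Big|=\Big|\sum_{\mathbf i}\mu_{\mathbf i}\langle S_{\mathbf i},T_{\mathbf i}\rangle\Big|\leq\max_{\mathbf i}|S_{\mathbf i}|\cdot|T'|\leq[S][T]R^{2-|\pi|}\,.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:good}
One has
\begin{equation}\label{eq:Gamma}
\|\Gamma-1\|_{L^p}\leq C\sqrt p/R\,,\qquad2\leq p\leq R^2\,.
\end{equation}
Moreover, there is an event $\Omega_0$ with $\PP(\Omega_0^c)\leq Ce^{-cR^2}$ on which $|\Gamma-1|\leq1/2$ and $[D^kF]\leq C/R$ for $1\leq k\leq q$.
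\end{lemma}

\begin{proof}
By the product formula, $\Gamma-1=\sum_{r=1}^{q-1}c_{q,r}I_{2q-2r}(h\widetilde\otimes_rh)$, where the tilde denotes symmetrization. Lemma \ref{lem:alg} gives $\|h\widetilde\otimes_rh\|_\pi\leq R^{-|\pi|}$, so \eqref{eq:Gamma} follows from \eqref{eq:AW}. Markov's inequality with $p=cR^2$ shows that $\PP(|\Gamma-1|>1/2)$ is negligible.

Now let $p=R^2$. For fixed $\xi\in\RR^N$ consider the polynomial $f_\xi(\zeta)=F((\xi+\zeta)/\sqrt2)$. Mehler's formula gives $\EE D^kf_\xi=2^{-q/2}D^kF(\xi)$. By the lower bound in \eqref{eq:AW}, $R^{|\pi|}\|D^kF(\xi)\|_\pi\leq C\|f_\xi\|_{L^p}$. Taking the $L^p$-norm in $\xi$ and using the upper bound in \eqref{eq:AW}, we obtain
$$R^{|\pi|}\,\big\|\,\|D^kF\|_\pi\big\|_{L^p}\leq C\|F\|_{L^p}\leq CR\,.$$
Thus $\|\,[D^kF]\,\|_{L^p}\leq C/R$, and Markov's inequality completes the proof.
\end{proof}

\paragraph{Diagrams.}
Deterministic diagrams were estimated by means of contractions in \cite{ST} and by means of partition norms in \cite{Ma}. We need random ones.

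A \emph{diagram} $G$ is a connected multigraph without loops whose vertices may also carry free legs. The degree $d_v\in\{1,\ldots,q\}$ of a vertex $v$ counts both edges and legs. We call $G$ \emph{open} if it has a leg and \emph{closed} otherwise. Its \emph{height} is $n(G)=\sum_v(q-d_v)$. Its \emph{value} $T_G$ is obtained by placing $D^{d_v}F$ at each vertex and contracting along the edges. If $n(G)=0$, then $T_G$ is deterministic. For a connected set $V$ of vertices, $G[V]$ denotes the diagram on $V$ in which the edges leaving $V$ have become legs.

Only diagrams with a number of vertices bounded in terms of $q$ and $m$ will occur. Since $|T_G|\leq\prod_v|D^{d_v}F|$, hypercontractivity bounds each fixed moment of $T_G$ by a constant. If $G$ has $\ell$ vertices, then adding them one at a time in a connected order and using Lemma \ref{lem:alg} gives
\begin{equation}\label{eq:point}
[T_G]\leq CR^{-\ell}\qquad\text{on }\Omega_0\,.
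\end{equation}

By the product rule, $DT_G$ is the sum of the values of the diagrams obtained by adding one leg. Likewise, $\partial T_G$ is the sum of the values of those obtained by attaching a new vertex of degree one. Furthermore,
\begin{equation}\label{eq:L}
-LT_G=n(G)T_G-2\sum_{\{u,v\}}T_{G+uv}\,,
\end{equation}
where $G+uv$ has an additional edge between the distinct vertices $u$ and $v$. In all three rules, terms with a degree above $q$ vanish and are omitted.

\begin{lemma}\label{lem:split}
Let $G$ be a diagram with $\ell$ vertices.
\begin{itemize}
\item[(a)] Let $G$ be open, and suppose that $\ell>q$, or that $\ell\geq3$ and $n(G)=0$. Then there is a connected set $V$ with $2\leq|V|<\ell$ such that $|T_G|\leq CR^{|V|-\ell}|T_{G[V]}|$ on $\Omega_0$.
\item[(b)] Let $G$ be closed, and suppose that $\ell\geq q+2$, or that $\ell\geq4$ and $n(G)=0$. Then the vertices split into two connected sets $V,V'$ of size at least $2$, and $|T_G|\leq|T_{G[V]}|\,|T_{G[V']}|$.
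\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:alg} and \eqref{eq:point}, it suffices to find a connected set $V$ with $|V|\geq2$ whose complement is connected and carries a leg of $G$. Let $v$ be a vertex with a leg. If $G-v$ has a component with at least two vertices, take it as $V$. Otherwise every other vertex is adjacent to $v$ and to nothing else. This forces $\ell\leq q$, so we are in the case $n(G)=0$. A vertex $u\neq v$ then has degree $q$ but at most $q-1$ edges, and hence has a leg. Take for $V$ all vertices except $u$.

(b) If the underlying simple graph were a star, then $\ell\leq q+1$. Also $n(G)>0$, since the centre cannot receive $q$ edges from each of several leaves. So it is not a star, and it contains a path with three edges. Extend this path to a spanning tree and delete its middle edge. This yields $V$ and $V'$, and the bound is the Cauchy--Schwarz inequality.
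\end{proof}

An open diagram of height zero with two vertices has value $q!\,h\otimes_rh$ for some $1\leq r\leq q-1$. By induction and Lemma \ref{lem:split} (a),
\begin{equation}\label{eq:zero}
|T_G|\leq CKR^{2-\ell}\qquad\text{if $G$ is open, $n(G)=0$ and $\ell\geq2$}\,.
\end{equation}

Following Nourdin and Peccati \cite{NPcum}, define $\Gamma_1=\Gamma$ and $\Gamma_{j+1}=\langle DF,-DL^{-1}\Gamma_j\rangle$. They proved that $\kappa_{j+1}=j!\,\EE[\Gamma_j]$. By \cite[Proposition 3.10]{BBNP}, for smooth $g$ with bounded derivatives,
\begin{equation}\label{eq:cumexp}
\EE[Fg(F)]=\sum_{i=1}^{M-1}\frac{\kappa_{i+1}}{i!}\EE[g^{(i)}(F)]+\EE[g^{(M)}(F)\Gamma_M]\,.
\end{equation}

\begin{lemma}\label{lem:cum}
$\Gamma_j$ is a linear combination of values of closed diagrams with $j+1$ vertices, with coefficients depending only on $q$ and $j$. Moreover, $|\kappa_3|\leq CK$, and $|\kappa_j|\leq CK^2R^{4-j}$ for each fixed $j\geq4$.
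\end{lemma}

\begin{proof}
Let $G$ be closed. By \eqref{eq:L} and induction on the height, $T_G=T_0-LS$. Here $T_0$ and $S$ are linear combinations of closed diagrams with as many vertices as $G$, and those in $T_0$ have height zero. Thus $\EE[T_G]=T_0$ and $\langle DF,-DL^{-1}T_G\rangle=\partial S$.

The first claim follows by induction on $j$. It also follows that $\kappa_j$ is a combination of closed diagrams of height zero with $j$ vertices. For $j\geq4$, apply Lemma \ref{lem:split} (b) and \eqref{eq:zero}. For $j=3$, separate two adjacent vertices from the third.
\end{proof}

\paragraph{Conditioning on the value of $F$.}
Fix $m\geq3$ and put $\delta=R^{-4q-m}$. Let $Z$ be a standard Gaussian variable independent of $F$, with density $\varphi$. For $y\in\RR$ define
$$\theta:=1+|y|\,,\qquad w(s):=\delta^{-1}\varphi((y-s)/\delta)\,,\qquad\rho(y):=\EE[w(F)]\,,\qquad\EE_y[A]:=\frac{\EE[w(F)A]}{\rho(y)}\,.$$
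Thus $\rho$ is the density of $F+\delta Z$, and $\EE_y$ is the conditional expectation given $F+\delta Z=y$. We write $\|A\|_y=(\EE_y|A|^2)^{1/2}$.

\begin{lemma}\label{lem:cond}
Let $A$ be $1$ or a linear combination of values of closed diagrams with bounded coefficients, and let $j$ be fixed. If $\theta\leq cR$, then $\EE_y[|A|\one_{\Omega_0^c}]$ is negligible and
$$\frac{|\EE[w^{(j)}(F)A]|}{\rho(y)}\leq C\sum_{i=0}^j\theta^{j-i}\,\EE_y|\partial^iA|+Ce^{-cR^2}\,.$$
\end{lemma}

\begin{proof}
Fix a smooth, compactly supported function $\chi$ with $\chi(s)=1/s$ on $[1/2,3/2]$. Put $JA=FA\chi(\Gamma)-\partial(A\chi(\Gamma))/q$. Applying \eqref{eq:ibp} to $A\chi(\Gamma)$ and iterating, we get
$$\EE[w^{(j)}(F)A]=\EE[w(F)J^jA]+\sum_{i=0}^{j-1}\EE\big[w^{(j-i)}(F)\,(J^iA)(1-\Gamma\chi(\Gamma))\big]\,.$$
Since $\partial F=q\Gamma$, the function $J^jA$ is a sum of terms $F^a(\partial^iA)B$ with $a+i\leq j$. Here $B$ is a product of a bounded function of $\Gamma$ and factors $\partial^l\Gamma$, $l\geq1$. By \eqref{eq:point}, $|\partial^l\Gamma|\leq CR^{-l}$ on $\Omega_0$. Hence $|J^jA|\leq C\sum_i\theta^{j-i}|\partial^iA|$ on $\Omega_0\cap\{|F-y|\leq1\}$.

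All $J^iA$ have bounded second moments, and $1-\Gamma\chi(\Gamma)$ vanishes on $\Omega_0$. Moreover, $|w^{(l)}|\leq C\delta^{-l-1}$, and $w(F)\leq\delta^{-1}e^{-1/(2\delta^2)}$ if $|F-y|>1$. The Cauchy--Schwarz inequality and Lemma \ref{lem:good} now give a constant $c_1>0$ such that, for all $y\in\RR$,
\begin{equation}\label{eq:unnorm}
\begin{split}
|\EE[w^{(j)}(F)A]|&\leq C\sum_{i=0}^j\theta^{j-i}\EE[w(F)|\partial^iA|]+Ce^{-c_1R^2}\,,\\
\EE[w(F)|A|\one_{\Omega_0^c}]&\leq Ce^{-c_1R^2}\,.
\end{split}
\end{equation}

It remains to bound $\rho$ from below. For $A=1$ and $j=1$, \eqref{eq:unnorm} shows that $\widetilde\rho=\rho+e^{-c_1R^2}$ satisfies $|\widetilde\rho\,'|\leq C\theta\widetilde\rho$. By Chebyshev's inequality, $\rho\geq1/8$ at some point of $[-2,2]$. Therefore $\widetilde\rho(y)\geq e^{-C\theta^2}$. If $\theta\leq cR$ with $c$ small, this implies $\rho(y)\geq e^{-c_1R^2/2}$. Dividing \eqref{eq:unnorm} by $\rho(y)$ proves the lemma.
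\end{proof}

The following proposition is the key estimate. It says that the deterministic bound \eqref{eq:zero} remains true for random diagrams under the conditioning.

\begin{proposition}\label{prop:key}
Let $\theta\leq cR$, and let $G$ be a diagram with $\ell$ vertices. If $G$ is open and $\ell\geq2$, then $\|T_G\|_y\leq CKR^{2-\ell}$. If $G$ is closed and $\ell\geq q+2$, then $\EE_y|T_G|\leq CK^2R^{4-\ell}$.
\end{proposition}

\begin{proof}
For an open diagram with $\ell$ vertices put $b(G)=R^{\ell-2}\|T_G\|_y$. Let $b$ be the maximum of $K$ and of the finitely many numbers $b(G)$ with $2\leq\ell\leq q$. Note that $|T_G|^2$ is the value of a closed diagram, so its contribution from $\Omega_0^c$ is negligible by Lemma \ref{lem:cond}. Lemma \ref{lem:split} (a) and induction on $\ell$ thus give
\begin{equation}\label{eq:allb}
b(G)\leq Cb\qquad\text{for every open $G$ with $\ell\geq2$}\,.
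\end{equation}

Now let $2\leq\ell\leq q$ and $n(G)\geq1$, and write $T=T_G$. Integration by parts yields
\begin{equation}\label{eq:SD}
\EE_y\langle T,-LT\rangle=\|DT\|_y^2+\rho(y)^{-1}\EE[w'(F)\langle T,\partial T\rangle]\,.
\end{equation}
We apply Lemma \ref{lem:cond} to $A=\langle T,\partial T\rangle$, for which $\partial A=|\partial T|^2+\langle T,\partial^2T\rangle$. The diagrams in $\partial T$ and $\partial^2T$ are open and have $\ell+1$ and $\ell+2$ vertices. By \eqref{eq:allb}, the modulus of the last term in \eqref{eq:SD} is at most
$$C\big(\theta\|T\|_y\|\partial T\|_y+\|\partial T\|_y^2+\|T\|_y\|\partial^2T\|_y\big)+Ce^{-cR^2}\leq Cb^2R^{4-2\ell}\,\frac\theta R\,.$$

The diagrams $G+uv$ and those in $DT$ are open, have $\ell$ vertices and have smaller height than $G$. Let $b_-$ be the maximum of $b(G')$ over all open diagrams $G'$ with $\ell$ vertices and smaller height. From \eqref{eq:L} and \eqref{eq:SD} we obtain
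$$b(G)^2\leq C\big(b(G)\,b_-+b_-^2+b^2\theta/R\big)\,,\qquad\text{so that}\qquad b(G)\leq Cb_-+Cb\sqrt{\theta/R}\,.$$
At height zero, $b(G)\leq CK$ by \eqref{eq:zero}. Induction on the height, which is at most $q^2$, gives $b\leq CK+Cb\sqrt{\theta/R}$. If $\theta/R$ is small enough, then $b\leq CK$, and \eqref{eq:allb} proves the first claim. The second follows from the first by Lemma \ref{lem:split} (b) and the Cauchy--Schwarz inequality.
\end{proof}

\paragraph{The logarithmic derivative of the density.}
Let $P(t)=\sum_{i=1}^{m-1}\kappa_{i+1}t^i/i!$. By Lemma \ref{lem:cum} and $K\leq1/R$, there is $c_2>0$ such that $|P'(t)-1|\leq1/2$ for complex $|t|\leq2c_2R$. By the contraction principle, for complex $|y|\leq c_2R$ the equation $P(t)=y$ has a unique solution $t(y)$ in this disc. The solution is analytic, is real for real $y$, and satisfies $|t(y)|\leq2|y|$.

From $y-t=\kappa_3t^2/2+O(K^2|t|^3)$ we get first $y-t(y)=O(K|y|^2)$ and then
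\begin{equation}\label{eq:t}
y-t(y)=\kappa_3y^2/2+O(K^2|y|^3)\,.
\end{equation}
Put $\lambda(y)=\int_0^y(s-t(s))\,\dint s$. Its Taylor coefficients up to order $m$ are the Cram\'er coefficients. By \eqref{eq:t}, $\lambda(y)-\lambda_3y^3=O(K^2R^4)$ for $|y|\leq c_2R$. Cauchy's estimates therefore give
\begin{equation}\label{eq:lambda}
\lambda(y)=\sum_{j=3}^m\lambda_jy^j+O\big(K^2|y|^{m+1}R^{3-m}\big)\,,\qquad|y|\leq c_2R/2\,.
\end{equation}
For real $y$ with $\theta\leq R$ we abbreviate
$$\omega:=|\kappa_3|+K^2\theta\leq CK\leq C/R\,,\qquad\varepsilon:=K^2\theta^mR^{3-m}\leq K^2\theta^3\,.$$

\begin{lemma}\label{lem:score}
If $\theta\leq cR$, then $-\rho'(y)/\rho(y)=t(y)+O(\omega+\varepsilon)$.
\end{lemma}

\begin{proof}
Let $u_j=\EE[w^{(j)}(F)]/\rho(y)$, so that $u_0=1$ and $u_1=-\rho'(y)/\rho(y)$. We use a bounded number of indices $j$. By Lemma \ref{lem:cond}, $|u_j|\leq C\theta^j$. Differentiating the identity $sw(s)=yw(s)-\delta^2w'(s)$ gives
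$$sw^{(j)}(s)=yw^{(j)}(s)-jw^{(j-1)}(s)-\delta^2w^{(j+1)}(s)\,.$$

Apply \eqref{eq:cumexp} with $g=w^{(j)}$ and $M=\max(m,q+1)$. The diagrams in $\partial^i\Gamma_M$ are closed and have $M+1+i\geq q+2$ vertices. By Lemma \ref{lem:cond} and Proposition \ref{prop:key},
$$\rho(y)^{-1}|\EE[w^{(j+M)}(F)\Gamma_M]|\leq C\theta^{j+M}K^2R^{3-M}\leq C\theta^j\varepsilon\,.$$
The terms of \eqref{eq:cumexp} with $m\leq i<M$ obey the same bound by Lemma \ref{lem:cum}. So does $\delta^2u_{j+1}$, by \eqref{eq:RK}. Consequently,
\begin{equation}\label{eq:rec}
\sum_{i=1}^{m-1}\frac{\kappa_{i+1}}{i!}u_{j+i}-yu_j=-ju_{j-1}+O(\theta^j\varepsilon)\,,
\end{equation}
where the first term on the right is absent for $j=0$.

Let $t=t(y)$, and factorize
$$P(s)-y=(s-t)\sum_{i=0}^{m-2}\beta_is^i\,,\qquad\beta_i=\sum_{l=i+1}^{m-1}\frac{\kappa_{l+1}}{l!}\,t^{l-1-i}\,.$$
By Lemma \ref{lem:cum}, $|\beta_0-1|\leq C\omega\theta\leq1/2$ and $|\beta_i|\theta^i\leq C\omega\theta$ for $i\geq1$. With $v_j=u_{j+1}-tu_j$, the left-hand side of \eqref{eq:rec} equals $\sum_i\beta_iv_{j+i}$. Hence $V_k=\max_{0\leq j\leq k}\theta^{-j}|v_j|$ satisfies
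$$V_k\leq C\big(\theta^{-1}+\varepsilon+\omega\theta\,V_{k+m}\big)\qquad\text{and}\qquad V_k\leq C\theta\,.$$
We apply the first inequality $m-1$ times and then the second. Since $(\omega\theta)^{m-1}\theta\leq C(K\theta)^2(\theta/R)^{m-3}\theta=C\varepsilon$, this gives $V_m\leq C(\theta^{-1}+\varepsilon)$. Finally, \eqref{eq:rec} with $j=0$ yields
$$|u_1-t|=|v_0|\leq C(\varepsilon+\omega\theta\,V_m)\leq C(\omega+\varepsilon)\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $f=\log(\rho/\varphi)$. By Lemma \ref{lem:score} and \eqref{eq:t}, there is $Y=c_3R$ such that, for $|y|\leq Y$,
\begin{equation}\label{eq:f}
f'(y)=\lambda'(y)+O(\omega+\varepsilon)\qquad\text{and}\qquad|f'(y)|\leq C\omega\theta^2\leq\theta/4\,.
\end{equation}
By \eqref{eq:tails}, $\PP(|F+\delta Z|>Y)$ is negligible, and so is $\bPhi(Y)$. From now on $0\leq x\leq Y/2$, and $\theta,\omega,\varepsilon$ are evaluated at $x$. For $0\leq s\leq Y-x$, \eqref{eq:f} gives
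$$\big|e^{f(x+s)-f(x)}-1\big|\leq C\omega\theta^2s(1+s)^3e^{s(\theta+s)/4}\,.$$
The integral of the right-hand side against $\varphi(x+s)=\varphi(x)e^{-xs-s^2/2}$ over $s\geq0$ is at most $C\omega\varphi(x)\leq C\omega\theta\,\bPhi(x)$. Therefore
\begin{equation}\label{eq:int}
\int_x^Y\rho(y)\,\dint y=e^{f(x)}\Big(\bPhi(x)\big(1+O(\omega\theta)\big)-\bPhi(Y)\Big)\,.
\end{equation}
Adding \eqref{eq:int} at $x=0$ to its counterpart for $-F$ shows that $f(0)=O(|\kappa_3|+K^2)$. Integrating \eqref{eq:f}, we find
$$f(x)=\lambda(x)+O(\cE)\,,\qquad\cE:=(\omega+\varepsilon)\theta=|\kappa_3|\theta+K^2\theta^2+K^2\theta^{m+1}R^{3-m}\,,$$
and also $e^{f(x)}\bPhi(x)\geq e^{-C\theta^2}$. If $\theta\leq cR$ with $c$ small enough compared with $c_3$, the negligible terms above remain negligible after division by $\bPhi(x)$ or by $e^{f(x)}\bPhi(x)$. Hence
$$\PP(F+\delta Z>x)=e^{f(x)}\bPhi(x)\big(1+O(\omega\theta)\big)\,.$$

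To remove the smoothing, observe that
$$|\PP(F>x)-\PP(F+\delta Z>x)|\leq\PP(|F+\delta Z-x|\leq\delta R)+\PP(|Z|>R)\,.$$
By \eqref{eq:f}, the first term is at most $C\delta R\rho(x)\leq CK^2\theta\,e^{f(x)}\bPhi(x)$. The second is negligible relative to $e^{f(x)}\bPhi(x)$. As $\omega\theta\leq C\theta/R$ is small, we may take logarithms and obtain
$$\log\frac{\PP(F>x)}{\bPhi(x)}=\lambda(x)+O(\cE)\,.$$
The theorem follows from \eqref{eq:lambda} and $K^2\asymp\kappa_4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
Part (i) is Theorem \ref{thm:exp} with $m=3$, combined with $|\kappa_3|\leq CK$, $\kappa_4\asymp K^2$ and $K\leq1/R$. It contains the upper bound in (ii).

For the lower bound, replace $F$ by $-F$ if necessary, so that $\kappa_3\geq0$. Take $m=4$ and use $\kappa_3^2x^4\leq C\kappa_3x^4/R$. For $1\leq x\leq cR$ this gives
$$\log\frac{\PP(F>x)}{\bPhi(x)}\geq\big(\kappa_3x^3+\kappa_4x^4\big)\Big(\frac1{24}-\frac C{x^2}-\frac{Cx}R\Big)\,,$$
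which proves (ii). Finally, \eqref{eq:tails} and $\bPhi(x)\leq e^{-x^2/2}/2$ yield $\cD(x)\geq x^2/2-CRx$ for $x\geq R$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MDP}]
Suppose that $a_n/R_n\to0$. For $z>0$, Corollary \ref{cor:opt} (i) gives $\cD_n(za_n)=O(z^3a_n^3/R_n)=o(a_n^2)$. Hence
$$a_n^{-2}\log\PP(\pm F_n>za_n)\to-z^2/2\,.$$
The upper bound of the MDP follows by covering a closed set not containing $0$ by two half-lines. The lower bound follows by writing the probability of a short interval as a difference of two tails with distinct rates, and by noting that $F_n/a_n\to0$ in probability.

Conversely, suppose that $R_n\leq Ma_n$ along a subsequence. For $z\geq M$, \eqref{eq:tails} gives $\PP(|F_n|\geq za_n)\geq\exp(-CMza_n^2)$ along it. For $z>2CM$ this contradicts the upper bound of the MDP.
\end{proof}

It remains to prove Theorem \ref{thm:cramer}. We combine Cram\'er's change of measure with Stein's method. The concentration estimate in Step 2 uses the Pr\'ekopa--Leindler inequality in the way of Maurey \cite{Mau} and of Bobkov and Ledoux \cite{BL}, but only on a good event.

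\begin{proof}[Proof of Theorem \ref{thm:cramer}]
\emph{Step 1: the tilted measure.}
For $0\leq t\leq cR$ let $\QQ$ have the density $\Lambda=e^{t\bF-\Psi(t)}$ with respect to $\PP$. By \eqref{eq:tails}, $\bF$ is sub-Gaussian with a bounded constant, and $\Psi(t)\geq-t$ by Jensen's inequality. Thus $\|\Lambda\|_{L^2}\leq e^{C(1+t^2)}$. The complement of $\Omega_1=\Omega_0\cap\{|F|\leq R/2\}$ has negligible probability. If $c$ is small, H\"older's inequality shows that $\EE_\QQ[(1+|F|+\Gamma)\one_{\Omega_1^c}]$ is negligible too.

Put $\tau=\EE_\QQ[\Gamma]$ and $p=2+t^2$. Since $\|\Lambda\|_{L^{p/(p-1)}}\leq\|\Lambda\|_{L^2}^{2/p}\leq C$, \eqref{eq:Gamma} gives
\begin{equation}\label{eq:tau}
|\tau-1|\leq\EE_\QQ|\Gamma-1|\leq C(1+t)/R\,.
\end{equation}
Let $g$ be bounded and Lipschitz. Applying \eqref{eq:ibp} with $A=1$ to $g(\bF)e^{t\bF}$, viewed as a function of $F$, we obtain
\begin{equation}\label{eq:tilt}
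\EE_\QQ[(\bF-t\Gamma)g(\bF)]=\EE_\QQ[\Gamma g'(\bF)]+O\big((\|g\|_\infty+\|g'\|_\infty)e^{-cR^2}\big)\,.
\end{equation}
For $g=1$ this shows that $\Psi'(t)-t\tau$ is negligible. By \eqref{eq:tau}, $\Psi'(t)=t+O((1+t)^2/R)$. So for $1\leq x\leq cR$ there is $t\in[x/2,2x]$ with $\Psi'(t)=x$, and $|t-x|\leq Cx^2/R$. We fix this $t$. By convexity, $\Psi^*(x)=tx-\Psi(t)$. With $W=\bF-x$ and $k(s)=e^{-ts}\one_{\{s>0\}}$, it follows that
\begin{equation}\label{eq:change}
\PP(F>x)=e^{-\Psi^*(x)}\,\EE_\QQ[k(W)]\,.
\end{equation}

\emph{Step 2: concentration of $\Gamma$ under $\QQ$.}
Let $\xi\in\Omega_1$. For each $j$, the norm of $D^jF(\xi)$ as a multilinear form is at most $CR^{1-j}$. By Taylor's formula, $|DF|\leq C$ and $\|D^2F\|_\op\leq C/R$ on the ball of radius $R$ around $\xi$. Hence there is $c_4>0$ such that $\bF=F$ and $|D\Gamma|\leq C/R$ on the ball of radius $c_4R$. We claim that, for all $\xi,\xi'\in\Omega_1$,
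$$\Big|\bF(\xi)+\bF(\xi')-2\bF\Big(\frac{\xi+\xi'}2\Big)\Big|\leq\frac CR|\xi-\xi'|^2\,,\qquad|\Gamma(\xi)-\Gamma(\xi')|\leq\frac CR|\xi-\xi'|\,.$$
For $|\xi-\xi'|\leq c_4R$ this follows from the derivative bounds. Otherwise it follows from $|\bF|\leq R$ and from $|\Gamma-1|\leq1/2$ on $\Omega_1$.

Let $e^{-U}$ be the Lebesgue density of $\QQ$, so that $U(\xi)=|\xi|^2/2-t\bF(\xi)$ up to a constant. Since $t/R$ is small, all $\xi,\xi'\in\Omega_1$ satisfy
$$U(\xi)+U(\xi')-2U\Big(\frac{\xi+\xi'}2\Big)\geq\frac18|\xi-\xi'|^2\geq R\big(\Gamma(\xi)-\Gamma(\xi')\big)-C\,.$$
The Pr\'ekopa--Leindler inequality for the functions $\one_{\Omega_1}e^{R\Gamma-U}$, $\one_{\Omega_1}e^{-R\Gamma-U}$ and $e^{C/2-U}$ gives
$$\int_{\Omega_1}\int_{\Omega_1}e^{R(\Gamma(\xi)-\Gamma(\xi'))}\,\QQ(\dint\xi)\,\QQ(\dint\xi')\leq e^C\,.$$
We use the symmetry in $\xi,\xi'$ and the inequality $|s|\leq e^s+e^{-s}$. As $\Omega_1^c$ contributes only a negligible amount, we conclude that
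\begin{equation}\label{eq:conc}
\EE_\QQ|\Gamma-\tau|\leq C/R\,.
\end{equation}

\emph{Step 3: Stein's method.}
Let $\mu=\EE[k(Z)]=e^{t^2/2}\bPhi(t)\asymp1/t$. The equation $g'(s)-sg(s)=k(s)-\mu$ is solved by
$$g(s)=e^{s^2/2}\int_{-\infty}^s(k(u)-\mu)e^{-u^2/2}\,\dint u=-e^{s^2/2}\int_s^\infty(k(u)-\mu)e^{-u^2/2}\,\dint u\,.$$
For $s\leq0$ the first expression gives $|g(s)|\leq C\mu/(1+|s|)$. For $s>0$ the second gives $|g(s)|\leq e^{-ts}/(t+s)+C\mu/(1+s)$. Thus $(1+|s|)|g(s)|\leq C/t$ and $|g'-k|\leq C/t$.

Apply \eqref{eq:tilt} to $g(\cdot-x)$, and recall that $x-t\tau$ is negligible. This yields
$$\EE_\QQ[k(W)]-\mu=\EE_\QQ[(1-\Gamma)g'(W)]-t\,\EE_\QQ[(\Gamma-\tau)g(W)]+O(e^{-cR^2})\,.$$
Writing $1-\Gamma=(1-\tau)-(\Gamma-\tau)$ and using \eqref{eq:tau} and \eqref{eq:conc}, we obtain
$$\big|\EE_\QQ[k(W)]-\mu\big|\leq C\,\frac xR\,\EE_\QQ[k(W)]+\frac CR\,.$$
Since $\mu\asymp1/x$ and $x/R$ is small, $\EE_\QQ[k(W)]=\mu(1+O(x/R))$.

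Finally, the logarithmic derivative of $s\mapsto e^{s^2/2}\bPhi(s)$ is $O(1/s)$ for $s\geq1/2$. Together with $|t-x|\leq Cx^2/R$, this shows that $\mu=e^{x^2/2}\bPhi(x)(1+O(x/R))$. Substituting into \eqref{eq:change} completes the proof.
\end{proof}

\end{document}
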